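\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
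\DeclareMathOperator{\add}{add}
\newenvironment{numbers}{\begin{enumerate}[label=\arabic*$^\circ$.]}{\end{enumerate}}

\title[C-sortable words for arbitrary quivers]{C-sortable words for arbitrary quivers and\\ the Tits form of a green mutation sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu identified the $c$-sortable words of an acyclic quiver with green mutation sequences ending in finite torsion classes. We remove the acyclicity hypothesis. For any quiver without loops or $2$-cycles we define $c$-sortable words, and we show that they parametrize the torsion classes with finitely many bricks over any non-degenerate Jacobian algebra. To recognize them, we attach a quadratic form to every green mutation sequence. If this form is weakly positive, then the torsion class has finitely many bricks, and they are determined by their dimension vectors. For acyclic quivers and for tame Jacobian algebras, weak positivity is also necessary. Finally, we prove a Gabriel theorem for every finite torsion class of every such Jacobian algebra: the form is weakly positive, and its positive roots are in bijection with the bricks.

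\medskip\noindent
\emph{Key words:} $c$-sortable word, green mutation, quiver with potential, torsion class, Tits form
\end{abstract}

\maketitle

\section{Introduction}

Reading's $c$-sortable words \cite{R07} link Coxeter groups to cluster combinatorics. For an acyclic quiver $Q$ they parametrize the \emph{finite} torsion classes of $\operatorname{mod}\CC Q$, that is, those with finitely many indecomposables \cite{IT,AIRT}. Qiu \cite{Qiu} explained this bijection through Keller's green mutation. His main theorem says that a $c$-sortable word is a green mutation sequence, which lists the indecomposables of its torsion class. Inversions then correspond to indecomposables, and descents and cover reflections to red vertices and red simples.

All of this depends on a Coxeter element compatible with the arrows, and so on acyclicity. Reading and Speyer defined sortable elements for quivers with cycles \cite{RS10}, with the aim of carrying the link to clusters beyond the acyclic case, and later gave a complete model for the oriented cycle \cite{RS15}. Their sortable elements have acyclic support by definition. For the oriented triangle they account for ten of the fourteen torsion classes of the Jacobian algebra, although all fourteen are finite.

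We first extend Qiu's bijection to all quivers. Record a green mutation sequence $\bs$ by the $c$-vectors $\beta_1,\dots,\beta_m$ at which it mutates, and let $\omega$ be the skew-symmetric form of $Q$. Braid moves are replaced by the following moves on consecutive entries:
\begin{equation}\label{eq:moves}
(a,b)\leftrightarrow(b,a)\ \text{ if }\omega(a,b)=0,\qquad
(a,b)\leftrightarrow(b,a+b,a)\ \text{ if }\omega(a,b)=-1.
\end{equation}
In analogy with Tits' criterion for reduced words, we call $\bs$ \emph{sortable} if its class under these moves is finite and no member has consecutive entries with $\omega(a,b)\le-2$. Given any ordering $c$ of the vertices, the \emph{$c$-sortable word} of such a class is its leftmost member in $c^\infty$. Its \emph{inversions} are the entries of the members, and its \emph{cover labels} are their last entries (Definition~\ref{def:sortable}). A torsion class is \emph{brick-finite} if it contains finitely many bricks.

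\begin{theorem}\label{thm:A}
Let $Q$ be a quiver without loops or $2$-cycles, $c$ an ordering of its vertices, and $J$ the Jacobian algebra of a non-degenerate potential on $Q$.
\begin{itemize}
\item There is a bijection $\bw\mapsto\T_\bw$ from the $c$-sortable words to the brick-finite torsion classes of $\operatorname{mod}J$.
\item The inversions of $\bw$ are the dimension vectors of the bricks in $\T_\bw$.
\item The cover labels of $\bw$ correspond bijectively to its red vertices and to its red simples.
\item If $Q$ is acyclic and $c$ is admissible, then these words are Reading's, brick-finite means finite, and the bijection is Qiu's.
\end{itemize}
\end{theorem}

Our second and principal aim is to read off sortability, and the inversions, from a single sequence. The role of the root system is taken by the \emph{Tits form} of $\bs$,
\begin{equation}\label{eq:tits}
q_\bs(x)=\sum_{j=1}^m x_j^2+\sum_{i<j}\omega(\beta_i,\beta_j)\,x_ix_j,\qquad x\in\ZZ^m.
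\end{equation}
It is \emph{weakly positive} if $q_\bs(x)>0$ for all non-zero $x\in\NN^m$. Its \emph{positive roots} are the $x\in\NN^m$ with $q_\bs(x)=1$.

\begin{theorem}\label{thm:B}
With $Q$ and $J$ as above, let $\bs$ be any green mutation sequence, with torsion class $\T_\bs$.
\begin{itemize}
\item If $q_\bs$ is weakly positive, then $\bs$ is sortable, and the bricks of $\T_\bs$ are determined by their dimension vectors.
\item If $\T_\bs$ is finite, then $q_\bs$ is weakly positive and
\[
\{\text{positive roots of }q_\bs\}\overset{1-1}{\longleftrightarrow}\{\text{bricks in }\T_\bs\},
\]
where the brick of $x$ has dimension vector $\sum x_j\beta_j$.
\item If $Q$ is acyclic or $J$ is tame, then $\bs$ is sortable if and only if $q_\bs$ is weakly positive.
\end{itemize}
\end{theorem}

Every finite torsion class is some $\T_\bs$, so the second statement covers all of them. For a Dynkin quiver and the sequence which mutates each vertex once, sinks first, $q_\bs$ is the usual Tits form and we recover Gabriel's bijection. For Reading's words we recover Qiu's description of the torsion class. The third statement yields a numerical criterion for all connected quivers of finite mutation type outside the classes $X_6$ and $X_7$.

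For a general quiver we thus have
\[
\T_\bs\text{ finite}\ \Longrightarrow\ q_\bs\text{ weakly positive}\ \Longrightarrow\ \T_\bs\text{ brick-finite}\ \Longleftrightarrow\ \bs\text{ sortable}.
\]
Neither of the first two implications can be reversed, already on three vertices (Example~\ref{ex:strict}). In particular, we do not obtain a numerical characterization of finiteness or of sortability valid for all quivers. We also do not know whether the finiteness of the class follows from the other condition in the definition of sortability.

Several ideas are borrowed. Polygon moves on green sequences appear in \cite{GM,HI}, and the proof of Theorem~\ref{thm:A} is an induction of the kind used for finite lattices of torsion classes \cite{DIJ,DIRRT}. The dimension count is Tits' argument, as extended to relations by Bongartz \cite{Bon}. The form \eqref{eq:tits} is the exponent that arises on expanding a product of quantum dilogarithms. Kato and Terashima \cite{KT1,KT2} studied such series and their invariance under pentagon moves, and used positivity of a quadratic form to ensure convergence. For cluster-tilted algebras of Dynkin type, indecomposables were known to be determined by their dimension vectors \cite{GP,Rin11}. To our knowledge, the relation between $q_\bs$ and the torsion class is new.

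We follow the orientation conventions of \cite{Qiu}, which are opposite to Keller's.

\section{Preliminaries}

We work over $\CC$. Throughout, $Q$ is a finite quiver without loops or $2$-cycles on the vertices $1,\dots,n$, and $W$ is a non-degenerate potential on it \cite{DWZ1}. Let $J$ be the complete Jacobian algebra, which may be infinite dimensional, and let $\h=\operatorname{mod}J$. Thus $\h$ consists of the finite dimensional nilpotent representations of $Q$ satisfying the relations $\partial_aW=0$. Modules are counted up to isomorphism.

\subsection{Seeds}
Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\ZZ^n$, write $[r]_+=\max(r,0)$, and put
\[
\omega(u,v)=\sum_{(i\to j)\in Q_1}(u_iv_j-v_iu_j),\qquad
\phi_\beta(v)=v+[\omega(\beta,v)]_+\,\beta .
\]
The map $\phi_\beta$ is a bijection of $\ZZ^n$, with inverse $v\mapsto v-[\omega(\beta,v)]_+\beta$.

By a \emph{seed} we mean the basis $t=(c_1,\dots,c_n)$ of $c$-vectors of an iterated mutation of the principal extension of $Q$. The initial seed is $(\alpha_1,\dots,\alpha_n)$. Each $c_k$ is \emph{green} (in $\NN^n$) or \emph{red} (in $-\NN^n$) \cite{DWZ2}. Mutation at a green vector $c_k=\beta$ replaces $c_k$ by $-\beta$ and every other $c_j$ by $\phi_\beta(c_j)$. Mutation at a red vector is the inverse operation. These rules do not involve the numbering, so we often regard a seed as a set.

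A \emph{green mutation sequence} $\bs=i_1\cdots i_m$ starts at the initial seed and mutates only at green vectors $\beta_1,\dots,\beta_m$. We call these its \emph{labels}. They determine $\bs$, and we also write $\bs=(\beta_1,\dots,\beta_m)$.

\subsection{Torsion classes and tilting}
A \emph{torsion class} is a full subcategory of $\h$ containing $0$ and closed under quotients and extensions. A \emph{brick} is a module $B$ with $\End B=\CC$, and $\T(B)$ is the smallest torsion class containing it.

The category $\h$ is the standard heart in the finite dimensional derived category of the Ginzburg algebra of $(Q,W)$, which is $3$-Calabi--Yau. We use the following form of the tilting description of mutation.

\begin{theorem}[{\cite{KY,Nag}; see \cite[\S7]{Kel12} and \cite[\S5]{KD}}]\label{thm:nagao}
Every mutation sequence, with final seed $t=(c_1,\dots,c_n)$, yields a torsion pair $(\T_t,\F_t)$ in $\h$. The empty sequence yields $\T_t=0$. Moreover:
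\begin{numbers}
\item The backward tilt $\h_t$ of $\h$, which has the torsion pair $(\F_t,\T_t[-1])$, is a length category. Its simples $S_1^t,\dots,S_n^t$ have classes $c_1,\dots,c_n$, endomorphism ring $\CC$ and no self-extensions. We have $S_k^t\in\F_t$ if $c_k$ is green, and $S_k^t\in\T_t[-1]$ if $c_k$ is red.
\item If $c_k$ is green, $t'=\mu_kt$ and $M=S_k^t$, then $\T_t\subset\T_{t'}$, $\T_{t'}\cap\F_t=\add M$ and $S_k^{t'}=M[-1]$.
\end{numbers}
\end{theorem}

We call $S_k^t$ green or red according to $c_k$. The inclusion in $2^\circ$ is a cover relation, since a torsion class $\cU$ with $\T_t\subsetneq\cU\subseteq\T_{t'}$ contains $M$.

A green mutation sequence $\bs$ therefore gives a chain $0=\T_0\subset\dots\subset\T_m=\T_\bs$ and rigid bricks $M_j$ with
\begin{equation}\label{eq:hom}
\dv M_j=\beta_j,\qquad \Hom(M_i,M_j)=0\quad(i<j).
\end{equation}
For $X\in\T_\bs$ let $X_j$ be its largest submodule in $\T_j$. Then $X_j/X_{j-1}\cong M_j^{x_j}$ for some $x_j$. We call $x\in\NN^m$ the \emph{type} of $X$. Note that
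\[
\dv X=d(x):=\textstyle\sum_j x_j\beta_j .
\]

The next two lemmas are familiar for finite dimensional algebras (cf.\ \cite{DIJ,DIRRT}). We include proofs in our setting.

\begin{lemma}\label{lem:tors}
Let $t$ be a seed and $\cU$ a torsion class.
\begin{numbers}
\item Some linear form $\theta_t$ is positive on the non-zero modules of $\T_t$ and negative on those of $\F_t$. The set $t$ and the class $\T_t$ determine each other.
\item If $\cU\subsetneq\T_t$, then $\cU\subseteq\T_{t'}$ for a red mutation $t'$ of $t$. If $\cU\supsetneq\T_t$, then $\cU\supseteq\T_{t'}$ for a green mutation $t'$ of $t$.
\item If $\T_t=\T(B)$ for a brick $B$, then $B[-1]$ is the only red simple of $\h_t$.
\end{numbers}
\end{lemma}

\begin{proof}
$1^\circ$. Define $\theta_t$ by $\theta_t(c_k)=-1$ for all $k$. It is negative on the non-zero objects of $\h_t$, which gives the signs. Hence $\T_t$ consists of the modules on all of whose non-zero quotients $\theta_t$ is positive. Conversely, $\T_t$ determines $\h_t$ and so the classes of its simples.

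$2^\circ$. Let $\cU\subsetneq\T_t$ and choose $0\ne X\in\T_t$ with $\Hom(\cU,X)=0$. A simple subobject of $X[-1]$ in $\h_t$ lies in the torsion-free class $\T_t[-1]$, so it is a red simple $M[-1]$. Since $\cU[-1]\subset\h_t$, we get $\Hom(\cU,M)=0$. By Theorem~\ref{thm:nagao}, $\cU$ lies in the torsion class of the corresponding mutation.

Let $\cU\supsetneq\T_t$ and choose $0\neq X\in\cU\cap\F_t$. A simple quotient $M$ of $X$ in $\h_t$ is green. Since $\cU^\perp\subset\F_t\subset\h_t$, we get $\Hom(M,\cU^\perp)=0$. So $M\in\cU$, and we mutate at $M$.

$3^\circ$. Take a simple subobject $M[-1]$ of $B[-1]$. Every non-zero module of $\T(B)$ receives a non-zero map from $B$. The resulting composite $B[-1]\to M[-1]\hookrightarrow B[-1]$ is non-zero, hence invertible. So $B[-1]$ is simple. It maps non-trivially to every red simple, so there is no other.
\end{proof}

\begin{lemma}\label{lem:finite}
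A torsion class $\T$ is brick-finite if and only if it contains finitely many torsion classes. In this case the maximal chains from $0$ to $\T$ are exactly the chains of the green mutation sequences $\bs$ with $\T_\bs=\T$. The bricks of $\T$ are exactly the modules $M_j$ of these sequences, and in particular they are rigid.
\end{lemma}

\begin{proof}
If $\cU\not\subseteq\cV$ are torsion classes, then a non-zero module of least dimension in $\cU\cap\cV^\perp$ is a brick, because this category is closed under images. So a torsion class is determined by its bricks, which proves one implication.

Suppose that $\T$ contains finitely many torsion classes. By Lemma~\ref{lem:tors} $2^\circ$, every upper cover of a class $\T_t$ is given by a green mutation. Starting from $0$, this proves the statement on chains. Given a brick $B\in\T$, choose a maximal chain through $\T(B)$. By Lemma~\ref{lem:tors} $3^\circ$, the step that ends in $\T(B)$ has brick $B$. As there are finitely many chains, $\T$ is brick-finite.
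\end{proof}

\section{Green mutation}

\subsection{Squares and pentagons}

\begin{lemma}\label{lem:moves}
Each move \eqref{eq:moves}, in either direction, turns a green mutation sequence into a green mutation sequence with the same torsion class.
\end{lemma}

\begin{proof}
Let $t$ be the seed just before the segment being changed. Then $a,b\in t$. Indeed, the first label of the segment lies in $t$, and so does the preimage of the second under the first mutation. Now $\phi_a(b)=b$ if $\omega(a,b)\le0$, and $\phi_b(a)=a+b$ if $\omega(a,b)=-1$.

If $\omega(a,b)=0$, then $\phi_a$ and $\phi_b$ commute and fix $\pm a,\pm b$. So the two orders give the same seed.

If $\omega(a,b)=-1$, then both segments can be performed from $t$. They act on these two vectors by
\[
\{a,b\}\to\{-a,b\}\to\{-a,-b\},\qquad
\{a,b\}\to\{a+b,-b\}\to\{-a-b,a\}\to\{-b,-a\}.
\]
For any other $v\in t$ put $p=\omega(a,v)$ and $r=\omega(b,v)$. Treating $r\ge0$ and $r<0$ separately, one finds
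\[
\phi_b\phi_a(v)=v+[p]_+a+\bigl[r+[p]_+\bigr]_+b=\phi_a\phi_{a+b}\phi_b(v).
\]
So both segments end in the same set of $c$-vectors, and Lemma~\ref{lem:tors} $1^\circ$ applies.
\end{proof}

We write $[\bs]$ for the class of $\bs$ under the moves. A \emph{Kronecker pair} is a pair $(a,b)$ of consecutive labels with $\omega(a,b)\le-2$.

\begin{lemma}\label{lem:ranktwo}
Let $-a$ and $-b$ be distinct red vectors of a seed $t$. Let $t'$ be the mutation of $t$ at $-a$, and put $p=\omega(b,a)$.
\begin{numbers}
\item If $p\le0$, then $-b\in t'$.
\item If $p=1$, then $t$ is reached from some seed by green mutations with labels $b,\,a+b,\,a$.
\item If $p\ge2$, then an infinite sequence of red mutations starts at $t'$. In particular, $\T_{t'}$ is not brick-finite.
\end{numbers}
\end{lemma}

\begin{proof}
The mutation sends $-b$ to $-b-[p]_+a$, which gives $1^\circ$. For $p\ge1$ put $\gamma_0=-b$, $\gamma_1=a$ and $\gamma_{i+1}=p\gamma_i-\gamma_{i-1}$. Then $\omega(\gamma_i,\gamma_{i-1})=p$ for all $i$. If a seed contains $\gamma_{i-1}$ and the red vector $-\gamma_i$, then its mutation at $-\gamma_i$ contains $\gamma_i$ and $-\gamma_{i+1}$. For $p=1$ we have $\gamma_2=a+b$ and $\gamma_3=b$. For $p\ge2$ we have $\gamma_i=u_ia+u_{i-1}b$ with $0=u_0<u_1<\cdots$, so $-\gamma_i$ is red for every $i\ge1$.
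\end{proof}

\subsection{The Tits form}
Let $\Phi_\bs$ be the set of positive roots of $q_\bs$. It contains the unit vectors $e_1,\dots,e_m$. By a theorem of Drozd, a weakly positive integral quadratic form with all diagonal coefficients $1$ has finitely many positive roots (see \cite[\S1.0]{Rin84}).

\begin{proposition}\label{pp:invariance}
Let $\bs$ and $\bs'$ differ by a move. Then $q_\bs$ is weakly positive if and only if $q_{\bs'}$ is. In that case there is a bijection $\pi\colon\Phi_{\bs'}\to\Phi_\bs$ that preserves $d$.
\end{proposition}

\begin{proof}
A square move only exchanges two variables. So let $\bs$ contain $(a,b)$, with variables $x_a,x_b$, and let $\bs'$ contain $(b,a+b,a)$, with variables $y_b,y_{a+b},y_a$. Define $\pi\colon\NN^{m+1}\to\NN^m$ by
\begin{equation}\label{eq:pi}
x_a=y_a+y_{a+b},\qquad x_b=y_b+y_{a+b},
\end{equation}
keeping the other coordinates. It preserves $d$. It also preserves the terms of \eqref{eq:tits} that involve a label outside the segment, by bilinearity of $\omega$. The remaining terms are $x_a^2+x_b^2-x_ax_b$ for $\bs$, and
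\[
y_b^2+y_{a+b}^2+y_a^2+y_by_{a+b}+y_by_a+y_{a+b}y_a
\]
for $\bs'$. Hence
\[
q_{\bs'}(y)=q_\bs(\pi y)+2y_ay_b .
\]
Every $x\in\NN^m$ has exactly one preimage with $y_ay_b=0$, and $\pi y=0$ only for $y=0$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:unique}
If $q_\bs$ is weakly positive, then $e_k$ is the only positive root $x$ with $d(x)=\beta_k$.
\end{lemma}

\begin{proof}
Let $x\ne e_k$ be another one. The labels are non-zero vectors of $\NN^n$, so $x_k=0$. Write $x=y+z$, with $y$ supported before $k$ and $z$ after $k$. Let $t$ and $t'$ be the seeds before and after the $k$-th step. The form $\theta_t$ is negative on $\beta_k$ and positive on all earlier labels, so $z\neq0$. The form $\theta_{t'}$ is positive on $\beta_k$ and negative on all later labels, so $y\ne0$.

Put $r=\omega(d(y),d(z))$. From $1=q_\bs(y)+q_\bs(z)+r$ we get $r\le-1$. Since $\beta_k=d(y)+d(z)$,
\[
q_\bs(x+e_k)=2+\omega(d(y),\beta_k)+\omega(\beta_k,d(z))=2+2r\le0,
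\]
a contradiction.
\end{proof}

The next lemma gives the geometric meaning of $q_\bs$. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:dim}
For every green mutation sequence $\bs$ and every $x\in\NN^m$ there is a non-empty affine variety $Z_x$, with an action of an algebraic group $G_x$, which carries an algebraic family of modules and has the following properties.
\begin{numbers}
\item The orbits correspond to the isomorphism classes of modules $X\in\T_\bs$ of type $x$, and the orbit of $X$ has dimension $\dim G_x-\dim\End X$.
\item $\dim Z_x\ge\dim G_x-q_\bs(x)$.
\end{numbers}
\end{lemma}

\section{C-sortable words}

Fix an ordering $c$ of the vertices, say $c=12\cdots n$. No compatibility with the arrows is required. Embed each word in the vertices into $c^\infty=c|c|c|\cdots$, placing every letter as far left as possible. Compare words lexicographically by their sequences of positions. Two distinct members of a class $[\bs]$ have the same torsion class, so neither is a prefix of the other.

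\begin{definition}\label{def:sortable}
A green mutation sequence $\bs$ is \emph{sortable} if $[\bs]$ is finite and none of its members contains a Kronecker pair. A \emph{$c$-sortable word} is a sortable sequence that is first in its class. An \emph{inversion} of $\bs$ is a label of a member of $[\bs]$. A \emph{cover label} of $\bs$ is the last label of a member of $[\bs]$.
\end{definition}

These notions do not involve the potential.

\subsection{Main results}
The following theorem contains the first three statements of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
A green mutation sequence $\bs$ is sortable if and only if $\T_\bs$ is brick-finite. In that case:
\begin{numbers}
\item $[\bs]$ consists of all green mutation sequences with torsion class $\T_\bs$;
\item the inversions of $\bs$ are the dimension vectors of the bricks of $\T_\bs$;
\item the cover labels of $\bs$ are the negatives of the red vectors of its final seed.
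\end{numbers}
Moreover, $\bw\mapsto\T_\bw$ is a bijection from $c$-sortable words to brick-finite torsion classes.
\end{theorem}

\begin{proof}
Suppose that $\T_\bs$ is brick-finite. Then $[\bs]$ is finite by Lemma~\ref{lem:finite}. If a member contained a Kronecker pair $(a,b)$, the seed following it would contain $-b$ and $\phi_b(-a)=-a$, with $\omega(b,a)\ge2$. This contradicts Lemma~\ref{lem:ranktwo} $3^\circ$.

Now let $\bs$ be sortable, with final seed $t$. We prove brick-finiteness, $1^\circ$ and $3^\circ$ by induction on the greatest length of a member of $[\bs]$. The empty sequence is trivial.

Let $a$ be any cover label, say $(\bs',a)\in[\bs]$. Then $-a$ is red in $t$, and $\bs'$ ends in the mutation $t'$ of $t$ at $-a$. Appending $a$ embeds $[\bs']$ in $[\bs]$. So $\bs'$ is sortable and the induction hypothesis applies to it. Thus
\begin{equation}\label{eq:ind}
\T_{t'}\text{ is brick-finite, and }(\bu,a)\in[\bs]\text{ for every green sequence $\bu$ ending in }t'.
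\end{equation}
By Lemma~\ref{lem:finite}, any sequence of red mutations from $t'$ is, read backwards, the end of such a $\bu$.

Let $-b$ be another red vector of $t$, and put $p=\omega(b,a)$. We claim that $b$ is a cover label, and we use Lemma~\ref{lem:ranktwo}.
\begin{itemize}
\item If $p\le0$, then some member of $[\bs]$ ends with $(b,a)$. This is not a Kronecker pair, so a move changes it to $(a,b)$ or to $(a,a+b,b)$.
\item If $p=1$, then some member ends with $(b,a+b,a)$, and a move changes this to $(a,b)$.
\item The case $p\ge2$ is excluded by \eqref{eq:ind}.
\end{itemize}
This proves the claim, and hence $3^\circ$. So \eqref{eq:ind} holds for every red mutation of $t$. By Lemma~\ref{lem:tors} $2^\circ$, $\T_\bs$ contains finitely many torsion classes, and so it is brick-finite. Any green sequence ending in $t$ has as its last label the negative of a red vector of $t$. Hence \eqref{eq:ind} also gives $1^\circ$, completing the induction.

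Statement $2^\circ$ and the bijection now follow from $1^\circ$ and Lemma~\ref{lem:finite}.
\end{proof}

Next we compare with the acyclic case. There $c$ is \emph{admissible} if $i<j$ for every arrow $i\to j$. By a \emph{Reading word} we mean a reduced word $c^{(0)}c^{(1)}\cdots$ of the Coxeter group, where the $c^{(i)}$ are subwords of $c$ and each contains all letters of the next. Qiu \cite[\S4]{Qiu} proved that Reading words are green mutation sequences, and that $\bw\mapsto\T_\bw$ maps them bijectively onto the finite torsion classes.

\begin{proposition}\label{pp:acyclic}
If $Q$ is acyclic, then every brick-finite torsion class is finite. If moreover $c$ is admissible, then the $c$-sortable words are exactly the Reading words.
\end{proposition}

\begin{proof}
By a lemma of Ringel, an indecomposable $\CC Q$-module which is not a brick has a quotient which is a brick with self-extensions (\cite{Rin83}, see also \cite[\S2]{CB}). The bricks of a brick-finite torsion class are rigid. So all its indecomposables are bricks, and it is finite.

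By Qiu's bijection and Theorem~\ref{thm:main}, it remains to show that a Reading word $\bw$ is first in its class. Suppose that $\bu\in[\bw]$ comes earlier. Let $\bp$ be their longest common prefix, $t=(c_1,\dots,c_n)$ its final seed, and $r$ the next letter of $\bu$. Then $\bw$ skips this position of $c^\infty$. As its blocks are nested, $r$ does not occur in $\bw$ after $\bp$. So all labels of $\bw$ after $\bp$ lie in the span of the $c_j$ with $j\ne r$. However, $S_r^t$ lies in $\T_\bw\cap\F_t$, so its type with respect to $\bw$ is supported after $\bp$. Hence $c_r$ lies in that span, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. We turn to Theorem~\ref{thm:B}. Recall that $J$ is \emph{tame} if, in each dimension, all indecomposables occur in finitely many algebraic families parametrized by $\CC$. We allow constant families.

\begin{theorem}\label{thm:gabriel}
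Let $\bs$ be a green mutation sequence.
\begin{numbers}
\item If $q_\bs$ is weakly positive, then $\bs$ is sortable. Each inversion equals $d(x)$ for exactly one $x\in\Phi_\bs$, and is the dimension vector of exactly one brick of $\T_\bs$.
\item If $\T_\bs$ is finite, then $q_\bs$ is weakly positive, and taking types is a bijection from the bricks of $\T_\bs$ to $\Phi_\bs$.
\item Suppose that $Q$ is acyclic, or that some non-degenerate potential on $Q$ has a tame Jacobian algebra. If $\bs$ is sortable, then $q_\bs$ is weakly positive.
\end{numbers}
\end{theorem}

\begin{proof}
$1^\circ$. By Proposition~\ref{pp:invariance}, every $\bu\in[\bs]$ has a weakly positive form, with $|\Phi_\bu|=|\Phi_\bs|$ and $d(\Phi_\bu)=d(\Phi_\bs)$. These sets are finite by Drozd's theorem. Since $\Phi_\bu$ contains the unit vectors, $\bu$ has length at most $|\Phi_\bs|$ and its labels lie in $d(\Phi_\bs)$. So $[\bs]$ is finite. A Kronecker pair would give $q_\bu(e_j+e_{j+1})\le0$. Thus $\bs$ is sortable.

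Fix an inversion $\beta$. Lemma~\ref{lem:unique} and Proposition~\ref{pp:invariance} show that every member of $[\bs]$ has exactly one positive root $x$ with $d(x)=\beta$. We must show that there is only one brick of dimension vector $\beta$.

Let $\cU\subseteq\T_\bs$ be a torsion class. By Theorem~\ref{thm:main} and Lemma~\ref{lem:finite}, the green sequences $\bu$ with $\T_\bu=\cU$ form one class, and each is a prefix of a member of $[\bs]$. Roots of a prefix extend by zero. So $q_\bu$ is weakly positive and has at most one positive root $x$ with $d(x)=\beta$. Whether it has one depends only on $\cU$. Let $L$ be the set of those $\cU$ for which it does. This is an upper set in the finite poset of torsion classes contained in $\T_\bs$.

\emph{Claim.} If two distinct lower covers of $\cU$ lie in $L$, then some member of $L$ is contained in both.

The two covers arise by mutation at red vectors $-a$ and $-b$, named so that $\omega(a,b)\le0$. By Lemma~\ref{lem:ranktwo} $1^\circ$, with $a$ and $b$ exchanged, there is a sequence $\bu=(\bp,a,b)$ for $\cU$. It has no Kronecker pair, so a move on $(a,b)$ gives a sequence $\bu'$ ending with $a$. Let $x$ and $y$ be the positive roots of $q_\bu$ and $q_{\bu'}$ with $d(x)=d(y)=\beta$. By uniqueness, $x=\pi y$. Both covers lie in $L$, so uniqueness also shows that the last coordinates vanish: $x_b=0$ and $y_a=0$. For a square this gives $x_a=0$. For a pentagon, \eqref{eq:pi} gives $y_{a+b}=0$ and then $x_a=0$. Hence $\T_\bp\in L$, which proves the claim.

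It follows by induction that every $\cU\in L$ contains only one minimal element of $L$. Indeed, suppose that $\cU$ is not minimal and contains minimal elements $\cV_1$ and $\cV_2$. Choose lower covers $\cU_i\supseteq\cV_i$ of $\cU$. They lie in $L$, and they contain a common member of $L$, by the claim if they are distinct. This member contains a minimal element, which equals both $\cV_1$ and $\cV_2$ by induction. Taking $\cU=\T_\bs$, we see that $L$ has a unique minimal element.

Now let $B\in\T_\bs$ be a brick with $\dv B=\beta$. By Lemma~\ref{lem:tors}, $\T(B)$ has a single lower cover, and any sequence for $\T(B)$ has last label $\beta$. The unique root $x$ with $d(x)=\beta$ is then the last unit vector. So $\T(B)$ lies in $L$ and its lower cover does not. Thus $\T(B)$ is the minimal element of $L$, and $B[-1]$ is its only red simple. This determines $B$.

$2^\circ$. Let $0\ne x\in\NN^m$. The variety $Z_x$ has finitely many orbits, so one of them has dimension $\dim Z_x$. By Lemma~\ref{lem:dim}, its module $X$ satisfies
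\[
1\le\dim\End X\le q_\bs(x).
\]
So $q_\bs$ is weakly positive, and every positive root is the type of a brick. Conversely, let $B\in\T_\bs$ be a brick. By $1^\circ$ we have $\dv B=d(x)$ for some $x\in\Phi_\bs$, and any brick of type $x$ is isomorphic to $B$. So $B$ has type $x$, and it is the only brick of this type.

$3^\circ$. The acyclic case follows from Proposition~\ref{pp:acyclic} and $2^\circ$. Otherwise we may assume that $J$ is tame, because neither sortability nor $q_\bs$ depends on the potential.

Fix $0\ne x\in\NN^m$. Every module of type $x$ has the form
\[
X=B\oplus F_1(\lambda_1)\oplus\dots\oplus F_p(\lambda_p),\qquad \lambda\in\CC^p,\ p\ge0,
\]
where $B$ is a direct sum of bricks of $\T_\bs$, the $F_i$ are one-parameter families, and each $F_i(\lambda_i)$ is indecomposable but not a brick. As $\T_\bs$ is brick-finite, finitely many tuples $(B,F_1,\dots,F_p)$ suffice. Moreover
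\[
\dim\End X\ge\max(1,2p)\ge p+1 .
\]
For a fixed tuple, the pairs in $Z_x\times\CC^p$ related by such a decomposition form a constructible set. Its non-empty fibres over $\CC^p$ are orbits of dimension at most $\dim G_x-p-1$. These finitely many sets project onto all of $Z_x$, so $\dim Z_x\le\dim G_x-1$. Lemma~\ref{lem:dim} gives $q_\bs(x)\ge1$.
\end{proof}

\subsection{Consequences}
First, the bijection becomes purely numerical for almost all quivers of finite mutation type, including those of triangulated surfaces.

\begin{corollary}
Let $Q$ be connected and of finite mutation type, and not mutation equivalent to $X_6$ or $X_7$. For every non-degenerate potential, $\bs\mapsto\T_\bs$ induces a bijection from the green mutation sequences with weakly positive Tits form, modulo the moves \eqref{eq:moves}, to the brick-finite torsion classes.
\end{corollary}

\begin{proof}
By \cite{GLS}, such a quiver is either a generalized Kronecker quiver, hence acyclic, or has a non-degenerate potential with tame Jacobian algebra. Apply Theorems~\ref{thm:main} and~\ref{thm:gabriel}.
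\end{proof}

Second, Qiu showed that a Reading word lists its whole torsion class and is a longest path to it. For any quiver, the corresponding statement on bricks follows from a sign condition. It is the kind of condition used in \cite[\S3]{RS11} to recognize sorting words.

\begin{corollary}
Let $\bs$ be a green mutation sequence with $\omega(\beta_i,\beta_j)\ge0$ for all $i<j$. Then $\bs$ is sortable, $M_1,\dots,M_m$ are all the bricks of $\T_\bs$, and no green sequence with this torsion class is longer than $\bs$.
\end{corollary}

\begin{proof}
The form $q_\bs$ is weakly positive and $\Phi_\bs=\{e_1,\dots,e_m\}$. By Theorem~\ref{thm:gabriel} $1^\circ$ there are at most $m$ bricks. The bricks of any green sequence are pairwise non-isomorphic, by \eqref{eq:hom}.
\end{proof}

Finally, the supporting tree that Qiu obtained for Dynkin quivers exists in general.

\begin{corollary}
Every prefix of a $c$-sortable word is $c$-sortable. Hence the $c$-sortable words, ordered by prefixes, form a spanning tree of the Hasse diagram of brick-finite torsion classes.
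\end{corollary}

\begin{proof}
A prefix $\bp$ of $\bw$ is sortable by Theorem~\ref{thm:main}. If $[\bp]$ had an earlier member, then appending the remaining labels of $\bw$ to it would give an earlier member of $[\bw]$.
\end{proof}

\begin{remark}
Every integral quadratic form $\sum x_j^2+\sum_{i<j}q_{ij}x_ix_j$ is the Tits form of a green mutation sequence. To see this, give the lattice with basis $\beta_1,\dots,\beta_m$ the skew form with $\omega(\beta_i,\beta_j)=q_{ij}$ for $i<j$. The vectors $\alpha_j=\phi_{\beta_1}^{-1}\cdots\phi_{\beta_{j-1}}^{-1}(\beta_j)$ form another basis. For the quiver with $[\omega(\alpha_i,\alpha_j)]_+$ arrows $i\to j$, the sequence $12\cdots m$ is green and has labels $\beta_1,\dots,\beta_m$.
\end{remark}

\section{Examples: oriented triangles}

\begin{example}
Let $Q$ be the cycle $1\to2\to3\to1$, with the cycle itself as potential, and let $c=123$. The indecomposables are the simples $S_i$ and the modules $P_i$ of length two with top $S_i$. Table~\ref{table} lists the $c$-sortable words. The last four have cyclic support, and the other ten correspond to the sortable elements of \cite{RS10}.

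\begin{table}[ht]
\caption{The oriented triangle}\label{table}
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
$\bw$ & bricks of $\T_\bw$ & $\bw$ & bricks of $\T_\bw$\\
\midrule
$\emptyset$ & none & $12|1$ & $S_1,P_1,S_2$\\
$1$ & $S_1$ & $23|2$ & $S_2,P_2,S_3$\\
$2$ & $S_2$ & $13$ & $S_3,P_3,S_1$\\
$3$ & $S_3$ & $12|13$ & $S_1,P_1,S_2,P_2$\\
$12$ & $S_1,P_1$ & $23|2|1$ & $S_2,P_2,S_3,P_3$\\
$23$ & $S_2,P_2$ & $123$ & $S_3,P_3,S_1,P_1$\\
$3|1$ & $S_3,P_3$ & $123|1$ & all six\\
\bottomrule
\end{tabular}
\end{table}

The word $123|1$ has labels $(\alpha_1,\alpha_1+\alpha_2,\alpha_3,\alpha_2)$ and Tits form
\[
x_1^2+x_2^2+x_3^2+x_4^2+x_1x_2+x_1x_4+x_2x_4-x_1x_3-x_3x_4 .
\]
Its positive roots are the four unit vectors, $e_1+e_3$ and $e_3+e_4$. The last two give $P_3$ and $P_2$, the bricks which the word does not list.
\end{example}

\begin{example}\label{ex:strict}
Let $Q$ have one arrow $1\to2$, $r+1$ arrows $2\to3$ and $r$ arrows $3\to1$, where $r\ge1$. The sequence $\bs=123$ is green, with labels $\alpha_1$, $\alpha_1+\alpha_2$, $\alpha_1+\alpha_2+\alpha_3$, and
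\[
q_\bs(x)=x_1^2+x_2^2+x_3^2+x_1x_2+x_2x_3+(1-r)x_1x_3 .
\]
No move applies and there is no Kronecker pair. So $\bs$ is sortable for every $r$, and the bricks of $\T_\bs$ are $M_1=S_1$, $M_2$ and $M_3$. The form is weakly positive exactly when $r\le2$.

A simple quotient of $M_3$ is a brick of $\T_\bs$, so $\Hom(M_3,M_1)\ne0$. The $3$-Calabi--Yau property and \eqref{eq:hom} give
\[
\dim\Hom(M_3,M_1)-\dim\Ext^1(M_3,M_1)+\dim\Ext^1(M_1,M_3)=\omega(\beta_1,\beta_3)=1-r .
\]
Hence $\dim\Ext^1(M_3,M_1)\ge r$. In an extension of $M_3$ by $M_1$ the submodule $M_1$ is canonical, and both ends are bricks. So non-proportional extension classes give non-isomorphic modules, and $\T_\bs$ is not finite for $r\ge2$.

Thus $r=2$ gives a weakly positive form whose torsion class is not finite. Its root $e_1+e_3$ is not the type of a brick, so finiteness cannot be replaced by weak positivity in Theorem~\ref{thm:gabriel} $2^\circ$. Any $r\ge3$ gives a sortable sequence whose form is not weakly positive, so the hypothesis on $Q$ in Theorem~\ref{thm:gabriel} $3^\circ$ cannot be dropped.
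\end{example}

\appendix
\section{Proof of Lemma~\ref{lem:dim}}\label{app}

Put $N_j=M_j^{x_j}$ and $N=\bigoplus_jN_j$, and write $N_{j,v}$ for the space of $N_j$ at the vertex $v$. Consider the following spaces of strictly block triangular linear maps:
\begin{gather*}
C^0=\bigoplus_{i<j}\ \bigoplus_{v}\Hom_\CC(N_{j,v},N_{i,v}),\\
C^1=\bigoplus_{i<j}\ \bigoplus_{a\colon u\to v}\Hom_\CC(N_{j,u},N_{i,v}),\qquad
C^2=\bigoplus_{i<j}\ \bigoplus_{a\colon u\to v}\Hom_\CC(N_{j,v},N_{i,u}).
\end{gather*}
By the definition of $\omega$,
\begin{equation}\label{eq:count}
\dim C^2-\dim C^1=\sum_{i<j}\omega(\beta_i,\beta_j)x_ix_j .
\end{equation}

For $\xi\in C^1$ let $X^\xi$ be the representation of $Q$ in which the arrow $a$ acts by $N_a+\xi_a$. It is an iterated extension of the $N_j$, so all paths of length at least $\dim N$ act on it by zero. Each $N_j$ satisfies the Jacobian relations. Therefore
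\[
\rho(\xi)=\bigl(\partial_aW(X^\xi)\bigr)_{a\in Q_1}
\]
defines a polynomial map $C^1\to C^2$. Let $Z_x=\rho^{-1}(0)$, which contains $0$. The group
\[
G_x=\Bigl(\prod_j\operatorname{Aut}N_j\Bigr)\ltimes(1+C^0)
\]
acts on it by conjugation. As the $M_j$ are bricks, $\dim G_x=\sum_jx_j^2+\dim C^0$.

For $\xi\in Z_x$, the subspace $N_1\oplus\dots\oplus N_j$ is the largest submodule of $X^\xi$ in $\T_j$. So $X^\xi$ has type $x$, and every module of type $x$ arises in this way. An isomorphism $X^\xi\to X^{\xi'}$ preserves these submodules and induces automorphisms of the $N_j$, so it lies in $G_x$. In particular, the stabilizer of $\xi$ is $\operatorname{Aut}X^\xi$. This proves $1^\circ$.

For $2^\circ$ we use that the equations of $Z_x$ are dependent. For $\xi\in C^1$ define
\[
\sigma_\xi\colon C^2\to C^0,\qquad \sigma_\xi(\eta)=\sum_a\bigl(X^\xi_a\eta_a-\eta_aX^\xi_a\bigr).
\]
The identity $\sum_a[a,\partial_aW]=0$ gives $\sigma_\xi(\rho(\xi))=0$.

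We claim that $\sigma_\xi$ is surjective. Grade $C^0$ and $C^2$ by $j-i$. Then $\sigma_0$ preserves the degree and $\sigma_\xi-\sigma_0$ raises it, so it suffices to treat $\sigma_0$. Under the trace pairing, a linear form on the $(i,j)$ block of $C^0$ is a family of maps $f_v\colon N_{i,v}\to N_{j,v}$. Its value on $\sigma_0(\eta)$ is
\[
\sum_{a\colon u\to v}\operatorname{tr}\bigl((f_vN_a-N_af_u)\,\eta_a\bigr).
\]
This vanishes for all $\eta$ only if $f\in\Hom(N_i,N_j)$, which is zero by \eqref{eq:hom}. The claim follows.

Thus the kernels of the maps $\sigma_\xi$ form a vector bundle of rank $\dim C^2-\dim C^0$ on the affine space $C^1$. The map $\rho$ is a section of this bundle, with non-empty zero set $Z_x$. By Krull's height theorem and \eqref{eq:count},
\[
\dim Z_x\ge\dim C^1-\dim C^2+\dim C^0=\dim G_x-q_\bs(x).
\]
This proves $2^\circ$. \qed

\end{document}
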